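\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\var}[1]{\mathbf{Var}\left[#1\right]}
\newcommand{\sk}[1]{\mathrm{sk}(#1)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Simple Spectral Sketching Algorithm via Error Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider how few bits suffice to summarize an $n$-vertex graph with polynomially bounded weights, if the summary must estimate the Laplacian form $x^TLx$ within a factor of $1\pm\eps$ for any one vector $x\in\R^n$ with probability $0.99$. Chen, Qin, Woodruff, and Zhang proved that $\tilde O(n\eps^{-1.6})$ bits suffice, and Jambulapati and Sidford lowered this to $\tilde O(n\eps^{-1})$. Both proofs decompose the graph into expanders. We give a short, self-contained proof of the bound $O(n\eps^{-1}\log(n/\eps))$ that does not decompose the graph at all. The algorithm samples $O(n/\eps)$ edges independently by effective resistance, and weights each one so as to cancel the accumulated error in its own direction. The analysis is an induction on the variance whose only ingredient is the Pythagorean theorem.
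\end{abstract}

\section{Introduction}
Let $L$ be the Laplacian of a weighted graph $G$ on $n$ vertices. A sketch of $G$ is a short string from which the quadratic form $x^TLx$ can be recovered up to a factor of $1\pm\eps$. It has the ``for all'' guarantee if it is accurate on every $x\in\R^n$ at once. It has the ``for each'' guarantee if every fixed $x$ is answered accurately with high probability.

The first guarantee is met by spectral sparsifiers. Spielman and Srivastava \cite{SS11} obtain one by sampling $O(n\eps^{-2}\log n)$ edges according to effective resistance, and Batson, Spielman, and Srivastava \cite{BSS12} need only $O(n\eps^{-2})$ edges. Andoni, Krauthgamer, and Woodruff \cite{AKW14} showed that the factor $\eps^{-2}$ is unavoidable here. They also showed that for cut queries with the for each guarantee, $\tilde O(n\eps^{-1})$ bits suffice and $\Omega(n\eps^{-1})$ bits are necessary.

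For arbitrary real queries, the first improvement on $\eps^{-2}$ is the main theorem of Chen, Qin, Woodruff, and Zhang \cite[Theorem 4]{CQWZ14} (see also \cite{ACK16}): every graph with polynomially bounded weights has a for each sketch of $\tilde O(n\eps^{-8/5})$ bits. Their proof sparsifies the graph, orients the edges, groups them by weight and out-degree, and removes sparse cuts recursively. On each piece it stores the degrees, samples the edges, and bounds the variance by Cheeger's inequality.

Jambulapati and Sidford \cite{JS18} reached $\tilde O(n\eps^{-1})$ bits by running the basic estimator of \cite{CQWZ14} on a hierarchy of expander decompositions. Theirs is the simplest earlier proof that we know. Chu et al.\ \cite{CGP18} used short cycle decompositions to obtain sketches that are reweighted subgraphs, and Lau, Wang, and Zhou \cite{LWZ25} gave a deterministic version using a discrepancy walk. These two constructions also pass through expanders. One may therefore ask whether the theorem really depends on the cut structure of the graph.

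\medskip\noindent
{\bf Our Contributions.} We show that it does not. For weights in $[1,W]$ we construct, in polynomial time, a sketch of
\[
O\big(n\eps^{-1}\log(nW/\eps)\log(1/\delta)\big)
\]
bits that answers each query with probability at least $1-\delta$ (Theorem~\ref{thm:main}). This implies the theorem of \cite{CQWZ14}, including its version with $\delta=1/n$, as well as the space bound of \cite{JS18}. The proof uses no sparsifier, no weight or degree classes, no expander decomposition, and no Cheeger or matrix concentration inequality. It needs only elementary linear algebra and Chebyshev's inequality.

Our sketch is a list of edges with signed weights. We do not obtain the nearly linear construction time of \cite{JS18} or the nonnegative weights of \cite{CGP18}. Neither is part of the theorem of \cite{CQWZ14}.

\medskip\noindent
{\it An $O(n\eps^{-1})$ bound on the number of edges.}
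After the usual normalization, each edge becomes a unit vector in the space of matrices, and a query asks for one linear functional of the mean of these vectors. The plain average of $k$ samples estimates such a functional with error of order $1/\sqrt k$, which is the source of $\eps^{-2}$.

We keep the same samples and change their coefficients. When a sample $u$ arrives, we use its coefficient to erase the component of the current error along $u$. In any direction $y$, the new sample adds at most $\E\ip{u}{y}^2$ to the variance. The erasure lowers our bound on the variance by the same amount. So the error of the \emph{sum} stays bounded, and the error of the average is $1/k$.

\medskip\noindent
{\it Origin of the ideas.}
The normalization and the sampling distribution are those of \cite{SS11}. The erasure is a step of the randomized Kaczmarz method \cite{SV09}. Covariance bounds in which a contraction along $u$ pays for noise along $u$ are known in several areas, and Lemma~\ref{lem:feedback} is a variant of them. The closest are in the self-balancing walk of Alweiss, Liu, and Sawhney \cite{ALS21}, the stochastic quantization scheme of Zhang and Saab \cite{ZS23}, and the analysis of constant step size stochastic gradient descent for least squares \cite{BM13,JKK17}. Reweighting independent samples to beat the $1/\sqrt k$ rate is also familiar from kernel quadrature \cite{Bach17}. What we add is the observation that such a recursion, run on the normalized edge matrices with the Frobenius inner product, solves the sketching problem by itself.

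\section{Preliminaries}
\paragraph{Notations and definitions.}
Throughout, $G=(V,E,w)$ is a simple undirected graph with $n$ vertices, at least one edge, and weights in $[1,W]$.\footnote{If only the ratio $w_{\max}/w_{\min}$ is bounded, divide all weights by $2^{\lfloor\log_2w_{\min}\rfloor}$ and keep this one exponent with the sketch. Then we may take $W=2w_{\max}/w_{\min}$.} It need not be connected. We take $\eps\in(0,1)$ and $\delta\in(0,1/2]$, and $\tilde O(\cdot)$ hides factors polylogarithmic in $n/(\eps\delta)$.

For an edge $e=(i,j)$, let $b_e\in\R^n$ be the vector with $b_e^Tx=x_i-x_j$. The Laplacian is $L=\sum_e w_eb_eb_e^T$. Write $\rho<n$ for its rank, $\Pi$ for the orthogonal projection onto its range, and $L^+$ for its pseudoinverse. Set
\[
v_e=(L^+)^{1/2}b_e,\qquad R_e=\|v_e\|^2=b_e^TL^+b_e .
\]
The number $R_e$ is the effective resistance of $e$. On matrices we use the Frobenius inner product $\ip{X}{Y}=\tr(X^TY)$ and its norm, so that $\ip{vv^T}{zz^T}=(v^Tz)^2$ and $\|zz^T\|=\|z\|^2$.

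\begin{definition}[\cite{CQWZ14}]
A random string $\sk{G}$ is a \emph{$(1+\eps,\delta)$-spectral-sketch} of $G$ if, for every fixed $x\in\R^n$, a decoder that sees only $\sk{G}$ and $x$ returns a value in $(1\pm\eps)\,x^TLx$ with probability at least $1-\delta$.
\end{definition}

The next facts are standard, and we include their proof.

\begin{lemma}\label{lem:basic}
We have $\sum_ew_ev_ev_e^T=\Pi$ and $\sum_ew_eR_e=\rho$. For every edge $e$, we have $b_e=L^{1/2}v_e$ and $R_e\ge 2/(n^2W)$.
\end{lemma}

\begin{proof}
The first sum equals $(L^+)^{1/2}L(L^+)^{1/2}=\Pi$, and the second is its trace. If $Lx=0$ then $\sum_ew_e(b_e^Tx)^2=0$, so every $b_e$ is orthogonal to the kernel of $L$. Hence $b_e=\Pi b_e=L^{1/2}v_e$. Finally, $2=\|b_e\|^2=v_e^TLv_e\le\tr(L)R_e\le n^2WR_e$.
\end{proof}

\section{The Sketching Algorithm}
We first treat the problem of estimating the mean of a random unit vector, and then apply the solution to graphs.

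\subsection{Unit Vectors}
Let $u_1,\dots,u_k$ be independent samples from a distribution on the unit vectors of a Euclidean space, and let $\mu$ be their known mean. Starting from $r_0=0$, define
\begin{equation}\label{eq:rec}
c_t=1-\ip{r_{t-1}}{u_t},\qquad r_t=r_{t-1}+c_tu_t-\mu\qquad(t=1,\dots,k).
\end{equation}
Thus $r_k=\sum_{t=1}^kc_tu_t-k\mu$ is the error of the weighted sum as an estimate of $k\mu$.

\begin{lemma}\label{lem:feedback}
For every $t\le k$ and every fixed vector $y$,
\[
\E[r_t]=0\qquad\text{and}\qquad\E\ip{r_t}{y}^2\le\|y\|^2 .
\]
Moreover, $|c_t|\le 2k$ always.
\end{lemma}

\begin{proof}
Let $P_t$ be the orthogonal projection onto the hyperplane $u_t^\perp$. Then \eqref{eq:rec} says that
\begin{equation}\label{eq:proj}
r_t=P_tr_{t-1}+(u_t-\mu).
\end{equation}
We use induction on $t$, the case $t=0$ being trivial. Since $r_{t-1}$ has mean zero and is independent of $u_t$, both terms in \eqref{eq:proj} have mean zero, and so $\E[r_t]=0$.

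Now square $\ip{r_t}{y}=\ip{r_{t-1}}{P_ty}+\ip{u_t-\mu}{y}$ and condition on $u_t$. This fixes $P_ty$ and does not change the distribution of $r_{t-1}$. The cross term therefore has mean zero, and
\begin{align*}
\E\big[\ip{r_t}{y}^2\mid u_t\big]
&\le\|P_ty\|^2+\ip{u_t-\mu}{y}^2&&\text{(induction, applied to $P_ty$)}\\
&=\|y\|^2-\ip{u_t}{y}^2+\ip{u_t-\mu}{y}^2&&\text{(Pythagoras).}
\end{align*}
Averaging over $u_t$ gives $\E\ip{r_t}{y}^2\le\|y\|^2-\E\ip{u_t}{y}^2+\var{\ip{u_t}{y}}\le\|y\|^2$.

For the last claim, \eqref{eq:proj} gives $\|r_t\|\le\|r_{t-1}\|+2$, so $|c_t|\le1+\|r_{t-1}\|\le2t-1$.
\end{proof}

\subsection{General Graphs}
Associate with each edge $e$ the probability and the matrix
\[
p_e=\frac{w_eR_e}{\rho},\qquad U_e=\frac{v_ev_e^T}{R_e}.
\]
Each $U_e$ has norm $1$. By Lemma~\ref{lem:basic}, the $p_e$ sum to $1$ and the mean matrix is $\mu=\sum_ep_eU_e=\Pi/\rho$. Algorithm~\ref{alg:sketch} runs the recursion \eqref{eq:rec} on this distribution. It stores only the sampled edges and one rounded number for each.

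\begin{algorithm}[ht]
\KwIn{A graph $G=(V,E,w)$ with weights in $[1,W]$; an accuracy parameter $\eps$}
\KwOut{A $(1+\eps,0.01)$-spectral-sketch $\sk{G}$}
$k\gets\lceil20n/\eps\rceil$,\quad $r_0\gets0$\;
\For{$t=1,\dots,k$}{
  Sample an edge $e_t$ from the distribution $(p_e)$, independently of the earlier samples\;
  $c_t\gets1-\ip{r_{t-1}}{U_{e_t}}$,\quad $r_t\gets r_{t-1}+c_tU_{e_t}-\mu$\;
  $\omega_t\gets\rho\,c_t/(kR_{e_t})$\;
  $\tilde\omega_t\gets$ the integer multiple of $1/k^2$ nearest to $\omega_t$\;
}
\Return{$\sk{G}=\big((e_1,\tilde\omega_1),\dots,(e_k,\tilde\omega_k)\big)$}\;
\caption{{\bf Spectral-Feedback}($G,\eps$)}
\label{alg:sketch}
\end{algorithm}

On a query $x$ the decoder returns $\tilde I_G$, which we analyze through its unrounded version $I_G$:
\[
\tilde I_G=\sum_{t=1}^k\tilde\omega_t\,(b_{e_t}^Tx)^2,\qquad I_G=\sum_{t=1}^k\omega_t\,(b_{e_t}^Tx)^2 .
\]

\begin{lemma}\label{lem:estimator}
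For every fixed $x\in\R^n$, we have $\E[I_G]=x^TLx$ and $\var{I_G}\le(\rho/k)^2\,(x^TLx)^2$.
\end{lemma}

\begin{proof}
Let $z=L^{1/2}x$ and $Y=zz^T$. By Lemma~\ref{lem:basic}, $v_e^Tz=b_e^Tx$. Therefore
\[
\ip{U_e}{Y}=\frac{(b_e^Tx)^2}{R_e},\qquad\ip{\mu}{Y}=\frac{z^T\Pi z}{\rho}=\frac{x^TLx}{\rho},\qquad\|Y\|=x^TLx .
\]
The first two identities give
\[
I_G-x^TLx=\frac\rho k\Big\langle\sum_{t=1}^kc_tU_{e_t}-k\mu,\;Y\Big\rangle=\frac\rho k\,\ip{r_k}{Y}.
\]
Apply Lemma~\ref{lem:feedback} with $y=Y$ and use the third identity.
\end{proof}

It remains to account for rounding and to count bits.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph with weights in $[1,W]$ has a $(1+\eps,\delta)$-spectral-sketch of
\[
O\big(n\eps^{-1}\log(nW/\eps)\log(1/\delta)\big)
\]
bits, which can be constructed in polynomial time. In particular, if $w_{\max}/w_{\min}\le\poly(n)$, the size is $\tilde O(n/\eps)$, and hence $\tilde O(n/\eps^{8/5})$.
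\end{theorem}

\begin{proof}
We first show that Algorithm~\ref{alg:sketch} achieves this for $\delta=0.01$.

\emph{Accuracy.} We have $\rho/k\le\eps/20$. By Lemma~\ref{lem:estimator} and Chebyshev's inequality, $|I_G-x^TLx|\le\frac\eps2\,x^TLx$ with probability at least $0.99$. (If $x^TLx=0$, then $I_G=0$ always.) Since all weights are at least $1$, every edge satisfies $(b_e^Tx)^2\le x^TLx$. Hence
\[
|\tilde I_G-I_G|\le k\cdot k^{-2}\cdot x^TLx\le\tfrac\eps2\,x^TLx,
\]
and so $\tilde I_G\in(1\pm\eps)\,x^TLx$ with probability at least $0.99$.

\emph{Size.} Lemmas~\ref{lem:basic} and~\ref{lem:feedback} give $|\omega_t|\le2\rho/R_{e_t}\le n^3W$. So each of the $k$ entries consists of two vertex names and an integer $k^2\tilde\omega_t$ of absolute value at most $k^2n^3W+1$. This takes $O(\log(nW/\eps))$ bits per entry.

\emph{Time.} The algorithm is polynomial in $n$ and $1/\eps$, and it needs no square roots. Indeed, $\ip{\mu}{U_e}=1/\rho$, and substituting $r_{t-1}=\sum_{s<t}c_sU_{e_s}-(t-1)\mu$ into Line 4 gives
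\[
c_t=1+\frac{t-1}{\rho}-\sum_{s<t}c_s\,\frac{(b_{e_s}^TL^+b_{e_t})^2}{R_{e_s}R_{e_t}} .
\]
So it suffices to compute $L^+$ and solve one $k\times k$ triangular system. For rational weights, both can be done exactly in polynomial time. If $\eps\ge1/n$, then $k=O(n^2)$. If $\eps<1/n$, we may instead store all of the at most $n^2\le n/\eps$ edges, with weights rounded to multiples of $\eps$, which meets the same size and accuracy bounds.

For general $\delta$, store an odd number $q\ge\log_5(1/\delta)$ of independent sketches and return the median answer. The median is inaccurate only if at least $q/2$ of the answers are, which has probability at most $2^q(0.01)^{q/2}=5^{-q}\le\delta$.
\end{proof}

\end{document}
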